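# Bounds on the Overlap Barriers of the Edwards-Anderson Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove upper bounds on the free-energy barriers in the Parisi overlap $q$ that multi-overlap simulations measure. For the Edwards-Anderson Ising spin glass with $N$ spins and Gaussian, or other even log-concave, couplings, the mean cost $-\ln P_J(q)$ of a single histogram entry is at most $2/x+C(N\delta^2+\ln N)$. Here $x$ is the disorder-averaged weight within distance $\delta$ of $q$. Consequently, in every dimension and at every positive temperature, an overlap drawn from one realization costs on average at most $CN^{1/3}$ in another. Wherever the averaged distribution has a density bounded from below, even the deepest valley costs at most $CN^{1/3}(\ln N)^{2/3}$. The same bounds hold for the Sherrington-Kirkpatrick model. In addition, for $\pm1$ as well as Gaussian couplings, the averaged weight of any fixed neighbourhood of $q=0$ cannot decay faster than a power of $N$.

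PACS. 75.10.Nr Spin-glass and other random models, 75.50.Lk Spin glasses and other random magnets

&nbsp;

How high can the barriers be that a flat-histogram simulation is built to remove? For a ferromagnet the answer is an interface tension times an area. For a spin glass the histogram of the order parameter changes from one realization of the disorder to the next, and what is known comes mostly from small lattices.

Berg and Janke [1] made these barriers measurable with their multi-overlap method. For the $3d$ model with $L\le12$ they found a median barrier nearly independent of $L$, a mean governed by a few exceptional realizations, and an averaged overlap density that stays positive at $q=0$. With larger statistics, Berg, Billoire and Janke [2] found a slow growth of the free-energy barriers, fitted better by $\ln N$ than by $N^{1/3}$. The exponent $1/3$ is the prediction of mean-field theory [3] and has been studied numerically for the overlap barriers of the Sherrington-Kirkpatrick (SK) model [4].

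On the rigorous side, overturning a compact region bounds a barrier by the area $L^{d-1}$, which is $N^{2/3}$ in $3d$. Standard concentration of measure compares different realizations only to within $N^{1/2}$. At zero temperature Chatterjee [5] constructed macroscopic excitations whose energy is small compared with their own, possibly very large, boundary. We are not aware of a published bound of order $N^{1/3}$. Below we derive one from an inequality that ties the barriers of single realizations to the averaged overlap distribution.

We consider the Edwards-Anderson Ising (EAI) model on a periodic hypercubic lattice with $N=L^d$ sites, $L\ge3$, and energy

$$E(s)=-\sum_{\langle ik\rangle}J_{ik}s_is_k ,\qquad s_i=\pm1 . \tag{1}$$

The couplings are independent and have a common symmetric law. We call them *log-concave* if they have an even density $\phi$ with $\ln\phi$ concave. Gaussian and uniform couplings qualify, while the $\pm1$ couplings of Refs. [1,2] do not. The Gibbs measure at inverse temperature $0<\beta<\infty$ is $\mu_J$, and $[\,\cdot\,]_{\rm av}$ is the disorder average. Positive constants $C,c$ never depend on $L$.

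The overlap of two replicas,

$$q(s,s')=\frac1N\sum_i s_is_i' , \tag{2}$$

runs from $-1$ to $1$ in steps $\Delta q=2/N$. Let $P_J(q)$ be its probability under $\mu_J\otimes\mu_J$, and put

$$P(q)=[P_J(q)]_{\rm av},\qquad F_J(q)=-\ln P_J(q)\ge0 .$$

For a set $I$ of overlap values we write $P_J(I)$ and $P(I)$ for the corresponding sums. The factor $e^{F_J(q)}$ is the ideal multi-overlap weight. For a fixed $0<q_*<1$ we define the barrier

$$B_J=\frac{\max_qP_J(q)}{\min_{|q|\le q_*}P_J(q)} . \tag{3}$$

It bounds every peak-to-valley ratio whose valley lies in $|q|\le q_*$. For a double-peak histogram with its minimum in this range it therefore bounds the barrier of Ref. [1]. When there are several valleys, Ref. [1] multiplies such ratios.

Our first observation is that the averaged weight of a set limits how often single realizations can avoid it. The proof uses the log-concavity of the disorder conditioned on one equilibrium configuration. This idea appears in recent work on mean-field and long-range models, see Refs. [6,7] and references therein.

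**Lemma 1.** *Let the couplings be log-concave, let $I$ be a nonempty set of overlap values, and put $x=P(I)$. Then for all $t\ge0$*

$${\rm Prob}\{P_J(I)\le e^{-t}\}\le2e^{-xt},\qquad [-\ln P_J(I)]_{\rm av}\le\frac1x . \tag{4}$$

*Proof.* Let $W(s)=\mu_J\{s':q(s,s')\in I\}$ and, for real $t$,

$$G(t)=\Big[\sum_s\frac{\mu_J(s)}{1+(e^t-1)W(s)}\Big]_{\rm av}.$$

The gauge transformation $J_{ik}\to J_{ik}s_is_k$ preserves the law of the couplings and all overlaps. It turns the term $s$ into the term of the configuration $\mathbf 1$ with all spins up. Hence

$$G(t)=2^N\int\frac{e^{-\beta E(\mathbf 1)}}{\sum_{s'}\exp\{-\beta E(s')+t\,1_I(q(\mathbf 1,s'))\}}\prod_{\langle ik\rangle}\phi(J_{ik})\,dJ_{ik}.$$

All exponents are linear in $(J,t)$, and the logarithm of a sum of exponentials of linear functions is convex. So the integrand is jointly log-concave in $(J,t)$. Prékopa's theorem [8] states that integrating out some variables of a log-concave function leaves a log-concave function. Thus $\ln G$ is concave. Since $G(0)=1$ and $G'(0)=-x$, we have $G(t)\le e^{-xt}$.

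Now $\sum_s\mu_J(s)W(s)=P_J(I)$. Jensen's inequality gives, with $z=e^t-1\ge0$,

$$\Big[\frac1{1+zP_J(I)}\Big]_{\rm av}\le(1+z)^{-x}. \tag{5}$$

If $P_J(I)\le e^{-t}$, the denominator on the left is at most 2. This proves the first claim. For the second, insert (5) into

$$-\ln w=\int_0^\infty\Big(\frac1{1+zw}-\frac1{1+z}\Big)\frac{dz}z ,\qquad 0<w\le1,$$

and substitute $y=1/(1+z)$. Since $y^x\le1$,

$$[-\ln P_J(I)]_{\rm av}\le\int_0^1\frac{y^{x-1}-1}{1-y}\,dy\le\int_0^1y^{x-1}dy=\frac1x .\qquad\square$$

In Parisi's solution, for $I$ symmetric about zero, $W$ has the beta distribution with parameters $(x,1-x)$ [9], and then $G(t)=e^{-xt}$ exactly. The associated power law for small sample weights has been tested numerically in $3d$ [10]. Lemma 1 shows that it holds as an inequality on every finite lattice.

A barrier concerns a single histogram entry, for which $x$ is typically of order $1/N$ and (4) is too weak. Our second observation closes this gap. The peaks of $P_J$ cannot fall off faster than a Gaussian of width $N^{-1/2}$, however far one goes into their tails.

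Let $h_i(s)=\sum_kJ_{ik}s_k$ and

$$\Lambda=\max_s\frac1N\sum_i|h_i(s)|\le\frac2N\sum_{\langle ik\rangle}|J_{ik}| .$$

A log-concave density has exponential tails. Hence $[\Lambda^2]_{\rm av}\le C$, and there is a constant $\Lambda_0$ with ${\rm Prob}\{\Lambda>\Lambda_0\}\le Ce^{-cN}$. We call a realization *regular* if $\Lambda\le\Lambda_0$. From $|E|\le\Lambda N/2$ we obtain, for all $J$ and $q$,

$$F_J(q)\le2N(\ln2+\beta\Lambda). \tag{6}$$

By the Cauchy-Schwarz inequality, irregular realizations therefore contribute at most a constant to $[\max_qF_J(q)]_{\rm av}$.

**Lemma 2.** *For every $q_1<1$ there is a constant $K$ such that, for all regular $J$ and all $|q|\le q_1$,*

$$F_J(q+\Delta q)+F_J(q-\Delta q)-2F_J(q)\le K/N . \tag{7}$$

*Proof.* As in the broad histogram method [11], we compare neighbouring entries through single spin flips. Write $\omega=(s,s')$ and $\pi=\mu_J\otimes\mu_J$. Let $\omega^i$ be $\omega$ with $s_i'$ flipped. The heat-bath rates

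$$\rho_i(\omega)=\frac1{1+e^{2\beta s_i'h_i(s')}}$$

satisfy $\pi(\omega)\rho_i(\omega)=\pi(\omega^i)\rho_i(\omega^i)$. The total rates for moving $q$ up and down are

$$U(\omega)=\sum_{i:\,s_i\ne s_i'}\rho_i(\omega),\qquad D(\omega)=\sum_{i:\,s_i=s_i'}\rho_i(\omega).$$

A flip changes at most $g=2d+1$ terms of these sums, each by at most 1. Therefore

$$\sum_{i:\,s_i\ne s_i'}\rho_iD(\omega^i)\le UD+gN,\qquad\sum_{i:\,s_i=s_i'}\rho_iU(\omega^i)\le UD+gN, \tag{8}$$

where quantities without an argument are taken at $\omega$.

Let $\Omega_n$ be the set of pairs that agree on exactly $n$ sites, so that $q=2n/N-1$. Put $p_n=\pi(\Omega_n)$, and let $\langle\cdot\rangle_n$ be the average of $\pi$ conditioned on $\Omega_n$. For $n<N$, detailed balance gives

$$p_{n+1}=\sum_{\omega\in\Omega_{n+1}}\pi(\omega)\sum_{i:\,s_i=s_i'}\frac{\rho_i(\omega)}{D(\omega)}=p_n\Big\langle\sum_{i:\,s_i\ne s_i'}\frac{\rho_i}{D(\omega^i)}\Big\rangle_n .$$

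Apply the Cauchy-Schwarz inequality to the inner sum and use (8). The same argument works downwards for $n>0$. We obtain

$$\frac{p_{n+1}}{p_n}\ge\Big\langle\frac{U^2}{UD+gN}\Big\rangle_n,\qquad\frac{p_{n-1}}{p_n}\ge\Big\langle\frac{D^2}{UD+gN}\Big\rangle_n . \tag{9}$$

For regular $J$, any set of at least $\eta N$ sites contains at least $\eta N/2$ sites with $|h_i(s')|\le2\Lambda_0/\eta$. Its total rate is thus at least $a(\eta)N$, where

$$a(\eta)=\frac{\eta/2}{1+e^{4\beta\Lambda_0/\eta}} .$$

For $|q|\le q_1$ this gives $U,D\ge aN$ with $a=a((1-q_1)/2)$. Multiplying the two bounds (9) and using Cauchy-Schwarz once more,

$$\frac{p_{n+1}p_{n-1}}{p_n^2}\ge\Big\langle\frac{UD}{UD+gN}\Big\rangle_n^2\ge\Big(1+\frac g{a^2N}\Big)^{-2}.$$

This is (7) with $K=2g/a^2$. $\square$

Together the two lemmas bound the barriers. Let $I(q,\delta)$ be the set of overlap values within distance $\delta$ of $q$, and put

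$$x(q,\delta)=P(I(q,\delta)),\qquad x_{\min}(\delta)=\min_{|q|\le q_*}x(q,\delta).$$

**Theorem 1.** *Let the couplings be log-concave. There is a constant $C=C(d,\beta,\phi,q_*)$ such that for all $L\ge3$, all $\delta>0$ and all overlap values $|q|\le q_*$,*

$$[F_J(q)]_{\rm av}\le\frac2{x(q,\delta)}+C\,(N\delta^2+\ln N), \tag{10}$$

$$[\ln B_J]_{\rm av}\le C\Big(\frac{\ln N}{x_{\min}(\delta)}+N\delta^2\Big). \tag{11}$$

*Moreover, summing over all overlap values and with no assumption on $P$,*

$$\sum_qP(q)\,[F_J(q)]_{\rm av}\le CN^{1/3}. \tag{12}$$

*Proof.* For $\delta>(1-q_*)/4$, both (10) and (11) follow from (6). So let $\delta\le(1-q_*)/4$, let $J$ be regular, and take $K$ from Lemma 2 with $q_1=(1+q_*)/2$.

Let $q'$ be the most probable value in $I=I(q,\delta)$. Then $F_J(q')\le-\ln P_J(I)+\ln(N+1)$. The point $q$ and its mirror image $2q'-q$ both lie in $[-q_1,q_1]$, at $r\le N\delta/2$ steps from $q'$. Add the inequalities (7) at the points $q'+j\Delta q$, $|j|<r$, with weights $r-|j|$. The weights sum to $r^2$, so

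$$F_J(q)+F_J(2q'-q)-2F_J(q')\le Kr^2/N .$$

The second term on the left is nonnegative. Hence

$$F_J(q)\le-2\ln P_J(I(q,\delta))+2\ln(N+1)+KN\delta^2/4 . \tag{13}$$

Averaging with Lemma 1, and adding the bounded contribution of irregular realizations, gives (10).

By Lemma 1, the maximum of $-\ln P_J(I(q,\delta))$ over $|q|\le q_*$ exceeds $t$ with probability at most $2(N+1)e^{-x_{\min}t}$. Its mean is therefore at most $(1+\ln(2N+2))/x_{\min}$. Since $\ln B_J\le\max_{|q|\le q_*}F_J(q)$, (13) yields (11).

For (12) we first dispose of overlaps near $\pm1$. Put $a_0=a(1/2)$. For regular $J$ and $n\ge N/2$ we have $D\ge a_0N$ and $U\le N-n$. So (9) gives

$$\frac{p_{n-1}}{p_n}\ge\frac{a_0N}{N-n+g/a_0}.$$

For large $N$ this ratio is at least 2 whenever $N-n\le a_0N/4$. Consequently $p_n\le2^{1-a_0N/8}$ for $N-n\le a_0N/8$. As $P_J$ is even, the set $|q|>1-a_0/4$ has averaged weight at most $Ce^{-cN}$. By (6) its contribution to (12) is bounded.

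For the remaining values use (10) with $q_*=1-a_0/4$ and $\delta=N^{-1/3}$. Divide $[-1,1]$ into at most $2/\delta+1$ intervals of length at most $\delta$. Then $x(q,\delta)$ is at least the averaged weight of the interval containing $q$. Hence $\sum_qP(q)/x(q,\delta)\le2/\delta+1$, and (12) follows. $\square$

Table 1 collects the consequences. The left side of (12) is the mean cost, in one realization, of an equilibrium overlap of an independent realization. In particular, the mean relative entropy between the overlap distributions of two realizations is at most $CN^{1/3}$.

For the deepest valley, suppose the averaged density on $|q|\le q_*$ is at least $p$, in the sense that $x_{\min}(\delta)\ge p\delta$ at the resolution $\delta=(\ln N/pN)^{1/3}$. Here $p$ may depend on $L$. Then (11) becomes

$$[\ln B_J]_{\rm av}\le CN^{1/3}\Big(\frac{\ln N}p\Big)^{2/3}. \tag{14}$$

The Parisi picture, which the data of Ref. [1] were taken to support, suggests a constant $p$ for $q_*<q_{\rm EA}$. In that case the barrier exponent cannot exceed the mean-field value $1/3$ in any dimension. The droplet picture [12] suggests $p\propto L^{-\theta}$, with $\theta\approx0.24$ in $3d$ [13]. Then (14) is of order $L^{1+2\theta/3}$ up to logarithms, still far below the area $L^2$. Neither lower bound on $p$ is proved here, whereas (10)–(12) are unconditional.

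At a fixed resolution the barriers need not grow at all. Collect the histogram into consecutive bins $I_1,\dots,I_r$, and let $B_J^{\rm bin}$ be the product barrier of Ref. [1] formed from their weights. Each of its factors $\max\{1,P_J(I_j)/P_J(I_{j+1})\}$ is at most $1/P_J(I_{j+1})$. Put $R=\sum_j1/P(I_j)$. Lemma 1, applied to bin $j$ with $t=(\ln b)/(RP(I_j))$, gives

$$[\ln B_J^{\rm bin}]_{\rm av}\le R,\qquad{\rm Prob}\{B_J^{\rm bin}>b\}\le2r\,b^{-1/R}\quad(b\ge1). \tag{15}$$

Two findings of Ref. [1] are thus linked. If the averaged bin weights stay positive as $L$ grows, the median binned barrier must stay bounded. Since $R\ge1$, the tail bound leaves room for a mean of $B_J^{\rm bin}$ that is dominated by rare realizations.

We turn to the averaged weight near $q=0$. Whether it stays positive is the disputed point between the two pictures. The next result shows that it can vanish at most like a power. It needs no log-concavity.

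**Theorem 2.** *For every $\varepsilon>0$ there are $\kappa$ and $N_0$, depending only on $\varepsilon$, with the following property. For independent symmetric $\pm1$ or standard Gaussian couplings, every $d$, every $\beta$ and all $N\ge N_0$,*

$$\sum_{|q|\le\varepsilon}P(q)\ge cN^{-\kappa},\qquad c=c(\varepsilon,d,\beta)>0 . \tag{16}$$

We construct polynomially many sign changes of the couplings, at least one of which must produce a highly degenerate top eigenvalue of a spin correlation matrix. Forcing a degeneracy through a sign holonomy goes back to Longuet-Higgins, and gauge twists have been used for this purpose in quantum spin systems [14]. Here we need a version for arbitrary multiplicity.

Let $Y$ be a finite simplicial complex. A *sign cocycle* is a symmetric function $\gamma(a,b,b')=\pm1$ of three vertices lying in a common simplex. It equals 1 when two arguments coincide, and its product over the four triples of any four vertices in a common simplex is 1. Such functions represent the classes in $H^2(Y;\mathbb Z_2)$. Let ${\rm St}(b)$ be the open set where the barycentric coordinate $y_b$ is positive.

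A *twisted bundle* of rank $j$ on an open set $O\subset Y$ consists of real Euclidean vector bundles $V^b$ of rank $j$ over the sets $O\cap{\rm St}(b)$, together with isometries $T_{bb'}:V^{b'}\to V^b$ on the intersections. These satisfy $T_{bb}=1$ and

$$T_{bb'}T_{b'b''}T_{b''b}=\gamma(b,b',b''). \tag{17}$$

**Lemma 3.** *For every $k\ge2$ there are a finite complex $Y$ and a sign cocycle $\gamma$ such that $Y$ is not a union of open sets $O_1,\dots,O_{k-1}$ in which $O_j$ carries a twisted bundle of rank $j$.*

*Proof.* All cohomology has coefficients $\mathbb Z_2$. Let $X=K(\mathbb Z_2,2)$ be the Eilenberg-MacLane space, so that classes of degree two correspond to homotopy classes of maps to $X$. We use two classical theorems. First, $H^*(X)$ is a polynomial ring on infinitely many generators [15]. Second, for a compact Lie group $\mathcal G$, the cohomology of the classifying space $B\mathcal G$ is a finitely generated algebra [16].

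Take $\mathcal G_j={\rm O}(j)/\{\pm1\}$. The obstruction to lifting a $\mathcal G_j$-bundle to ${\rm O}(j)$ is a class of degree two, hence a map $u_j:B\mathcal G_j\to X$. A finitely generated commutative algebra cannot contain infinitely many algebraically independent elements. So there is a nonzero homogeneous $z_j\in H^*(X)$ with $u_j^*z_j=0$.

The product $z=z_1\cdots z_{k-1}$ is nonzero and therefore pairs nontrivially with some finite cycle. Thus there are a finite simplicial complex $Y$ and a map $f:Y\to X$ with $f^*z\ne0$. Let $\gamma$ represent the class defined by $f$.

By (17), a twisted bundle on $O_j$ defines a $\mathcal G_j$-bundle whose lifting obstruction is the class of $\gamma$ restricted to $O_j$. On $O_j$ the map $f$ then factors through $u_j$ up to homotopy, so $f^*z_j$ vanishes there. A product of classes, each of which vanishes on one member of an open cover, is zero. If the $O_j$ covered $Y$, we would have $f^*z=0$. $\square$

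*Proof of Theorem 2.* Choose $k\ge\max(2,8/\varepsilon^2)$, take $Y$ and $\gamma$ from Lemma 3, and put $m=\dim Y$. Let $N\ge\max(k,2m/\varepsilon)$. Order the vertices of $Y$ and number the lattice sites $1,\dots,N$.

A *labelling* is a nondecreasing map $i\mapsto\alpha_i$ from the sites to the vertices of one simplex. If the vertex $b$ lies in a common simplex with all labels, define

$$J^{\alpha,b}_{il}=\gamma(b,\alpha_i,\alpha_l)\,J_{il}. \tag{18}$$

A labelling has at most $m$ jumps, so there are at most $C(\varepsilon)N^m$ pairs $(\alpha,b)$. Each $J^{\alpha,b}$ has the same law as $J$. When $b$, $b'$ and the labels lie in one simplex, the cocycle identity reads

$$\gamma(b,\alpha_i,\alpha_l)\gamma(b',\alpha_i,\alpha_l)=\gamma(b,b',\alpha_i)\gamma(b,b',\alpha_l).$$

Hence $J^{\alpha,b}$ and $J^{\alpha,b'}$ are related by the gauge transformation $s_i\to\gamma(b,b',\alpha_i)s_i$.

Now fix $J$. For $y\in Y$, divide $[0,1)$ into consecutive half-open intervals of lengths $y_a$, in the order of the vertices $a$. For $u\in[0,1)$, let $\alpha_i(y,u)$ be the vertex whose interval contains $(i-1+u)/N$. With $u$ uniform, the probability of each labelling is continuous in $y$. At fixed $y$, at most $m$ sites have a label that depends on $u$, because there are at most $m$ interior division points.

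Introduce orthonormal vectors $e_{i,a}$, indexed by a site and a vertex, and the unit vectors

$$\psi(\alpha,s)=N^{-1/2}\sum_is_i\,e_{i,\alpha_i}.$$

For $y\in{\rm St}(b)$ put

$$M^b(y)=\int_0^1du\sum_s\mu_{J^{\alpha,b}}(s)\,\psi(\alpha,s)\psi(\alpha,s)^T,\qquad\alpha=\alpha(y,u). \tag{19}$$

This matrix is continuous in $y$, positive semidefinite and of trace one. Its range lies in the span of those $e_{i,a}$ with $y_a>0$.

Let $T_{bb'}$ multiply $e_{i,a}$ by $\gamma(b,b',a)$, or by 1 where this is undefined. The gauge relation gives $M^b=T_{bb'}M^{b'}T_{bb'}$ on ${\rm St}(b)\cap{\rm St}(b')$. The eigenvalues $\lambda_1(y)\ge\lambda_2(y)\ge\dots$ are therefore independent of $b$ and continuous on $Y$.

On the open set $O_j=\{\lambda_j>\lambda_{j+1}\}$, the first $j$ eigenvectors of $M^b$ span a rank-$j$ bundle $V^b$ inside the range of $M^b$. On that range (17) holds, because

$$\gamma(b,b',a)\gamma(b',b'',a)\gamma(b'',b,a)=\gamma(b,b',b'')$$

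whenever $y_a,y_b,y_{b'},y_{b''}>0$. So $O_j$ carries a twisted bundle of rank $j$. By Lemma 3, some $y$ lies in none of $O_1,\dots,O_{k-1}$. At this point $\lambda_1=\dots=\lambda_k\le1/k$. Choosing $b$ with $y_b>0$, we get ${\rm tr}\,(M^b(y))^2\le1/k$.

This trace is the mean of $(\psi\cdot\psi')^2$ for two independent draws $(u,s)$ and $(u',s')$ from the mixture in (19). Also $|\psi\cdot\psi'-q(s,s')|\le m/N\le\varepsilon/2$. By Chebyshev's inequality, $|q(s,s')|\le\varepsilon$ with probability at least $1-4/(k\varepsilon^2)\ge1/2$.

Put $\alpha^0=\alpha(y,0)$ and $J_{\max}=\max|J_{il}|$. Every realization in the mixture differs from $J^{\alpha^0,b}$ by the signs of at most $2dm$ bonds. Its Gibbs probabilities are thus at most $e^{8dm\beta J_{\max}}$ times those of $J^{\alpha^0,b}$. Applying this to both replicas, we find for every $J$

$$\sum_{(\alpha,b)}P_{J^{\alpha,b}}(|q|\le\varepsilon)\ge\tfrac12\,e^{-16dm\beta J_{\max}} .$$

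On averaging, each term on the left becomes $P(|q|\le\varepsilon)$. For $\pm1$ couplings this gives (16) with exponent $m$. For Gaussian couplings, $J_{\max}\le C\sqrt{\ln N}$ with probability at least $1/2$, so the right side has mean at least $c/N$. Hence $\kappa=m+1$ serves in both cases. $\square$

The exponent $\kappa$ is not explicit, and (16) is too weak to supply the density bound used in (14). It does exclude, at every positive temperature, any exponential or stretched-exponential decay of the averaged central weight.

Finally, Theorem 1 also holds for the SK model, where all pairs interact through Gaussian couplings of variance $1/N$. The proof of Lemma 1 makes no use of the lattice. Call $J$ regular if the operator norm of the coupling matrix obeys $\|J\|\le3$. By the standard bound for Gaussian symmetric matrices this fails with probability at most $Ce^{-cN}$, and $[\|J\|^2]_{\rm av}\le C$. Since $\Lambda\le\|J\|$, only (8) needs a new argument.

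The function $\chi(v)=1/(1+e^{2\beta v})$ has $|\chi'|\le\beta/2$ and $|\chi''|\le\beta^2$. For a site $i$ with $s_i\ne s_i'$, Taylor's formula gives

$$D(\omega^i)-D(\omega)\le1+\sum_{l:\,s_l=s_l'}\Big(-2\chi'\big(s_l'h_l(s')\big)\,s_l'J_{li}s_i'+2\beta^2J_{li}^2\Big).$$

Multiply by $\rho_i$ and sum over these sites. The linear terms form a bilinear expression in $J$ bounded by $\beta\|J\|N$. The quadratic terms sum to at most $2\beta^2\|J\|^2N$. The same estimate applies to $U$. So (8) holds with $g=1+3\beta+18\beta^2$, and the rest of the proof is unchanged.

In conclusion, for Gaussian couplings the averaged overlap distribution controls the barriers of individual realizations on lattices of every size. It does so on the scale $N^{1/3}$, which so far rested on mean-field arguments and numerical fits. Matching lower bounds, the extension of Theorem 1 to $\pm1$ couplings, and a density bound that would make (14) unconditional remain open. Our results concern the barriers visible in $q$. They do not bound the tunneling time of the multi-overlap algorithm, which according to Refs. [1,2] is governed by other barriers.

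## Table

| Input on the averaged distribution | Quantity | Upper bound, up to a constant |
|---|---|---|
| none | $\sum_qP(q)[F_J(q)]_{\rm av}$ | $N^{1/3}$ |
| $x(q,N^{-1/3})\ge cN^{-1/3}$ | $[F_J(q)]_{\rm av}$ | $N^{1/3}$ |
| $p\ge c$ in (14) | $[\ln B_J]_{\rm av}$ | $N^{1/3}(\ln N)^{2/3}$ |
| $p\ge cL^{-\theta}$ in (14) | $[\ln B_J]_{\rm av}$ | $N^{1/3}(L^\theta\ln N)^{2/3}$ |
| all bin weights $P(I_j)\ge c$ | $[\ln B_J^{\rm bin}]_{\rm av}$ | $1$ |

Table 1: *Barrier bounds for log-concave couplings, valid for every $d$ and every finite $\beta$.*
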